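\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ctn}{ctn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\q}{{\bf q}}
\newcommand{\x}{{\bf x}}
\newcommand{\vv}{{\bf v}}
\newcommand{\e}{{\bf e}}
\newcommand{\F}{{\bf F}}
\newcommand{\G}{{\bf G}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\ii}{{\rm i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\title[Homographic solutions of variable size]{Homographic solutions of variable size in the curved $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all homographic solutions of variable size of the 2-dimensional curved $n$-body problem, for every $n\ge 3$ and all positive masses, without assuming any symmetry or the existence of a rotation axis. If the geodesic distances keep constant ratios, then $n=3$, and the orbit is either Lagrangian with equal masses or Eulerian with two equal masses placed symmetrically about the third. If the chords keep constant ratios, then the masses are equal and form a regular polygon with fixed center.
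\end{abstract}

\maketitle

\section{Introduction}

A solution of the $n$-body problem is called homographic if its configuration keeps the same shape, while its size may change. In the Euclidean plane every central configuration generates such solutions, \cite{Win}. In particular, any three masses can form an equilateral triangle that rotates and pulsates. We ask here which motions of this kind exist on the sphere and in the hyperbolic plane.

Diacu and P\'erez-Chavela, \cite{DP}, found two families for three equal masses. In their Lagrangian orbits the bodies form an equilateral triangle whose plane stays orthogonal to a fixed axis. In their Eulerian orbits one body is at rest and the other two move symmetrically about it. They also proved that the masses of a Lagrangian orbit must be equal, and that symmetric collinear configurations that rotate hyperbolically cannot change size. Diacu, \cite{Dia}, and Tibboel, \cite{Tib1}, treated polygons orthogonal to a fixed axis and showed that, if the size varies, the polygon is regular and the masses are equal. The rotopulsators of Diacu and Kordlou, \cite{DK}, further studied in \cite{Tib2}, are more general, but the bodies still turn in fixed coordinate planes with constant phase differences. In \cite{Tib3} the phases are free, while the masses are equal and lie on a circle with fixed center.

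In all these papers the form of the motion is prescribed. This is a real restriction. The curved problem has no center-of-mass integrals, so there is no evident reason why a configuration of constant shape should not wander and precess, as a rigid body does. For instance, the results above do not decide whether three unequal masses can form an equilateral triangle of variable size.

We remove the restriction, for all $n\ge3$, all positive masses, and both signs of the curvature. Since curved spaces have no dilations, ``the same shape'' has two natural meanings: the geodesic distances keep constant ratios, as in the Eulerian orbits of \cite{DP}, or the chords do, as in the polygons of \cite{Dia}. We settle both cases. In the first, the only solutions of variable size are the Lagrangian orbits of \cite{DP} and the symmetric Eulerian orbits, whose middle mass is arbitrary and either rests or drifts along a fixed geodesic. In particular there are none for $n\ge 4$. In the second case, the only solutions are the regular polygons with equal masses and fixed center. We do not classify the solutions of constant size, which are much more numerous (see, e.g., \cite{FP}), and we do not treat spaces of dimension three or higher.

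The two theorems are stated in Section 3. Section 4 deals with bodies on a geodesic. Collinear motions are also the subject of the recent preprint \cite{BBJP}, with which that section may overlap; our main contribution is the non-collinear case. In Section 5 we embed a given homographic solution in a complex family containing solutions of almost every size. We examine this family near total collision in Section 6, and near an antipodal singularity in Section 7. In Section 8 we show that the center of the configuration is fixed, and complete the proofs.

Several ideas are borrowed. Following a hypothetical continuum of solutions to its complex singularities is the strategy of the finiteness proofs in \cite{HM} and \cite{AK}. The rescaling in Lemma \ref{hurwitz} is of the kind used for normal families, \cite{Zal}. The linear independence of the force terms belonging to different distances is the key to \cite{Tib1}.

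\section{Equations of motion}

After rescaling length and time, we may take the curvature to be $\sigma=\pm1$. Let $\ba\odot\bb=a_xb_x+a_yb_y+\sigma a_zb_z$, and let ${\bf M}^2$ be the surface $\q\odot\q=\sigma$ in $\RR^3$, of which we keep the upper sheet when $\sigma=-1$. We write $\sn,\cs,\ctn$ for $\sin,\cos,\cot$ if $\sigma=1$, and for $\sinh,\cosh,\coth$ if $\sigma=-1$.

The masses $m_1,\dots,m_n>0$, of sum $M$, have positions $\q_i\in{\bf M}^2$ and mutual geodesic distances $d_{ij}$. Put
$$
C_{ij}=\sigma\,\q_i\odot\q_j=\cs d_{ij},\qquad f_{ij}=\sn^{-3}d_{ij}=[\sigma(1-C_{ij}^2)]^{-3/2}.
$$
The equations of motion, \cite{DPS}, \cite{DP}, are
\begin{equation}\label{motion}
\ddot\q_i=\F_i-\sigma(\dot\q_i\odot\dot\q_i)\q_i,\qquad
\F_i=\sum_{j\ne i}m_jf_{ij}(\q_j-C_{ij}\q_i).
\end{equation}
They are defined when no two bodies coincide or are antipodal, and their solutions are analytic. They conserve the angular momentum $\sum m_i\q_i\wedge\dot\q_i$ and the energy $h=T-U$, where
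$$
T=\frac12\sum_i m_i\,\dot\q_i\odot\dot\q_i,\qquad U=\sum_{i<j}m_im_j\ctn d_{ij}.
$$
The chord joining $\q_i$ and $\q_j$, measured with $\odot$, has length $2\sn(d_{ij}/2)=[2\sigma(1-C_{ij})]^{1/2}$.

\section{Classification of homographic solutions}

\begin{definition}
A solution of \eqref{motion} is called geodesically homographic if $d_{ij}(t)=\rho(t)b_{ij}$ for some constants $b_{ij}>0$, $i\ne j$. It is called chordally homographic if its chords keep constant ratios, that is, if $C_{ij}(t)=1-\lambda(t)a_{ij}$ for some constants $a_{ij}>0$, $i\neq j$. It has variable size if $\rho$, respectively $\lambda$, is not constant.
\end{definition}

\begin{definition}
A solution is called regular polygonal if the masses are equal and, after relabeling, $\q_{k+1}(t)=R\q_k(t)$ for all $k$ and $t$, where $R$ is the rotation through $2\pi/n$ about a fixed point of ${\bf M}^2$. For $n=3$ it is called Lagrangian.
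\end{definition}

\begin{definition}
A solution with $n=3$ is called symmetric Eulerian if, after relabeling, $m_1=m_3$, the point $\q_2$ is always the midpoint of the shortest arc joining $\q_1$ and $\q_3$, and either

(a) $\q_2$ is at rest, or

(b) the bodies stay on a fixed geodesic, along which $\q_2$ moves with constant nonzero speed.
\end{definition}

These solutions exist. The regular polygonal ones and those of type (a) arise from symmetric initial conditions, by uniqueness. Those of type (b) arise from the non-rotating ones of type (a) by adding a uniform motion, since on a fixed geodesic the equations involve only differences of arc lengths.

They can all be found by quadratures. If $\varphi$ is the distance from $\q_1$ to the center of the polygon, respectively to $\q_2$, the first integrals give
$$
\frac{\dot\varphi^2}{2}+\frac{c^2}{2\sn^2\varphi}-W(\varphi)={\rm constant},
$$
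where $c/\sn^2\varphi$ is the angular velocity and $c$ is a constant, equal to $0$ in type (b). For the polygons $W=U/M$, and for the Eulerian orbits $W=m_2\ctn\varphi+\frac12m_1\ctn2\varphi$. On the sphere, $\varphi=\pi/2$ is a regular point of this equation for Lagrangian orbits, so some of them cross the equator. The barrier described in \cite[Theorem 2]{DP} is only a singularity of the coordinate $\sin\varphi$ used there.

For $n=2$ every solution is homographic. For $n\ge3$ we have the following results.

\begin{theorem}\label{geodesic}
In the $2$-dimensional curved $n$-body problem with $n\ge3$ and arbitrary positive masses, a solution whose mutual distances are not all constant is geodesically homographic if and only if $n=3$ and the solution is Lagrangian or symmetric Eulerian.
\end{theorem}

\begin{theorem}\label{chordal}
In the $2$-dimensional curved $n$-body problem with $n\ge3$ and arbitrary positive masses, a solution whose mutual distances are not all constant is chordally homographic if and only if it is regular polygonal.
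\end{theorem}

In particular, three bodies that form an equilateral triangle of variable size have equal masses, and the center of the triangle does not move.

The ``if'' parts are clear, and the remaining sections prove the converses. By analyticity, it is enough to reach the conclusions on some time interval. We will therefore shrink the interval whenever convenient, and we always assume that $\dot\rho\ne0$, respectively $\dot\lambda\ne0$, on it.

\section{Classification of Eulerian solutions}

In this section the solution is geodesically homographic of variable size. We call a triple of bodies degenerate if one of its three numbers $b_{ij}$ is the sum of the other two. The first lemma belongs to the theory of embedding curvatures of metric quadruples (see \cite{Ber}); we give a short proof.

\begin{lemma}\label{four}
If $n\ge4$, every triple is degenerate.
\end{lemma}

\begin{proof}
Consider the triple $1,2,3$, and let $\gamma_{ij}(\rho)\in[0,\pi]$ be the angle at $\q_4$ of the triangle $\q_i\q_4\q_j$. If this triple is degenerate, the angle is constant, equal to $0$ or $\pi$. Otherwise the law of cosines shows that it is analytic in $\rho$ from $\rho=0$ up to the values taken by the solution. In both cases Legendre's expansion holds:
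$$
\gamma_{ij}(\rho)=\gamma_{ij}(0)+\frac{\sigma\rho^2}{6}\,b_{i4}b_{j4}\sin\gamma_{ij}(0)+O(\rho^4).
$$
At each time there are signs $\epsilon_{ij}$ such that $\epsilon_{12}\gamma_{12}+\epsilon_{23}\gamma_{23}+\epsilon_{31}\gamma_{31}$ is a multiple of $2\pi$. One of these finitely many relations must then hold identically in $\rho$.

Taking $\rho=0$, we find vectors $\xi_1,\xi_2,\xi_3\in\RR^2$ of lengths $b_{i4}$ making the oriented angles $\epsilon_{ij}\gamma_{ij}(0)$, so that $|\xi_i-\xi_j|=b_{ij}$. The coefficient of $\rho^2$ gives $\xi_1\wedge\xi_2+\xi_2\wedge\xi_3+\xi_3\wedge\xi_1=0$. Hence the points $\xi_1,\xi_2,\xi_3$ are collinear.
\end{proof}

\begin{proposition}\label{euler}
If every triple is degenerate, then $n=3$ and the solution is symmetric Eulerian.
\end{proposition}

\begin{proof}
The bodies lie on a common geodesic at each time. After relabeling,
$$
\q_i=\cs\psi_i\,\e_1+\sn\psi_i\,\e_2,\qquad \psi_i=\rho\xi_i,
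$$
where $\xi_1<\dots<\xi_n$ are constants with $|\xi_i-\xi_j|=b_{ij}$, and $\e_2(t),\e_3(t)$ is an orthonormal basis of the tangent plane at $\e_1(t)\in{\bf M}^2$. Write $\dot\e_1=\omega\e_2+\alpha\e_3$ and $\dot\e_2=-\sigma\omega\e_1+\beta\e_3$, and put $v(\psi)=\alpha\cs\psi+\beta\sn\psi$. The velocity of $\q_i$ has the components $\omega+\dot\rho\xi_i$ along the geodesic and $v(\psi_i)$ along $\e_3$. The corresponding components of \eqref{motion} are
\begin{gather}
\dot\omega+\ddot\rho\xi_i-v(\psi_i)v'(\psi_i)=A_i:=\sum_{j\ne i}\frac{m_j\,{\rm sign}(\xi_j-\xi_i)}{\sn^2(\rho b_{ij})},\label{along}\\
\dot\alpha\cs\psi_i+\dot\beta\sn\psi_i+(\omega+2\dot\rho\xi_i)v'(\psi_i)=0.\label{across}
\end{gather}

Put $u=\sqrt\sigma\rho$, $X=(\alpha,\beta/\sqrt\sigma)\in\CC^2$, and $E_i(u)=(\cos u\xi_i,\sin u\xi_i)$. Let $J$ be the rotation through $\pi/2$, and let a dot denote the complex bilinear product. Then $v(\psi_i)=X\cdot E_i$, and \eqref{across} reads
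\begin{equation}\label{across2}
(\dot X-\sqrt\sigma\,\omega JX)\cdot E_i=-2\dot u\,X\cdot E_i'.
\end{equation}
Fix three indices $i<j<k$, and put $\ell_i=\xi_k-\xi_j$, $\ell_j=\xi_i-\xi_k$, $\ell_k=\xi_j-\xi_i$. Sums over $l$ will run over these three indices. Since $\sn^2(\rho b)=\sigma\sin^2(ub)$, the function $\Phi(u)=\sum\ell_lA_l$ is meromorphic in $\CC$.

We claim that $\Phi$ has no pole at a real point $u_0$ at which two of $E_i,E_j,E_k$ are independent. We may assume $\Phi\not\equiv0$. By \eqref{along}, $\Phi(u)=-\sum\ell_lv(\psi_l)v'(\psi_l)$ along the solution, and the right-hand side is a quadratic form in $X$ with coefficients entire in $u$.

Now $\sum\sin(u\ell_l)E_l=0$, so \eqref{across2} gives
$$
X\cdot JX_1(u)=0,\qquad X_1(u)=\sum\sin(u\ell_l)\,\xi_lE_l(u).
$$
The entire function $X_1$ is real for real $u$. It is not identically zero, because for generic $u$ the three vectors $E_l$ satisfy only one linear relation, and the $\xi_l$ are distinct. Dividing $X_1$ by a power of $u-u_0$, we obtain an entire function $X_0$ with $X_0\cdot X_0>0$ at $u_0$, and $X=\chi(t)X_0(u)$. Thus $\Phi=\chi^2\Psi$ with $\Psi$ entire, and $\chi^2=\Phi/\Psi$ extends to a meromorphic function of $u$.

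Two of the equations \eqref{across2} give $\dot X-\sqrt\sigma\,\omega JX=\dot uB(u)X$, where the matrix $B$ is meromorphic in $\CC$ and holomorphic at $u_0$. Taking the product with $X_0$, we get
$$
\frac{d}{du}\log\chi^2=2\,\frac{X_0\cdot(BX_0-X_0')}{X_0\cdot X_0}.
$$
The right-hand side is holomorphic at $u_0$. So are, therefore, $\chi^2$ and $\Phi$, which proves the claim.

Apply the claim to the indices $1<j<n$ and $u_0=\pi/b_{1n}$. Only the pair $1,n$ is singular there, so $m_n(\xi_n-\xi_j)=m_1(\xi_j-\xi_1)$. This determines $\xi_j$. Hence $n=3$ and $m_3b_{23}=m_1b_{12}$, and then
$$
\sigma\Phi=\frac{m_2b_{23}+m_1b_{13}}{\sin^2(ub_{12})}-\frac{m_2b_{12}+m_3b_{13}}{\sin^2(ub_{23})}.
$$
If $b_{12}\ne b_{23}$, the pole at $u_0=\pi/\max(b_{12},b_{23})$ contradicts the claim. So $b_{12}=b_{23}$ and $m_1=m_3$.

We can now choose the frame and the scale so that $(\xi_1,\xi_2,\xi_3)=(-1,0,1)$. Equation \eqref{across} for $i=2$ is $\dot\alpha+\omega\beta=0$, and the sum of the equations for $i=1,3$ then gives $\alpha\dot\rho\sn\rho=0$. Thus $\alpha=0$ and $\omega\beta=0$. By \eqref{along} for $i=2$, $\omega$ is constant. If $\omega=0$, then $\q_2=\e_1$ is at rest. If $\omega\ne0$, then $\alpha=\beta=0$ and the geodesic is fixed.
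\end{proof}

\section{Complex continuation of homographic solutions}

In Sections 5--7 we identify ${\bf M}^2$ with its image under the map $(x,y,z)\mapsto(\sqrt\sigma x,\sqrt\sigma y,z)$. This turns $\sigma\odot$ into the standard bilinear product of $\CC^3$, denoted by a dot, so that $\q_i\cdot\q_j=C_{ij}$ and $C_{ii}=1$. A vector is called isotropic if its product with itself vanishes, and $|\cdot|$ is the Hermitian norm.

Consider a solution for which $\q_1,\q_2,\q_3$ are linearly independent and $C_{ij}=C_{ij}(u(t))$. Here $u(t)$ is a nonconstant, complex-valued analytic function, the $C_{ij}(u)$ are entire, and $1-C_{ij}^2$ has even order at $u=0$ for $i\ne j$. Suppose we are given vectors $\x_i(u)$, holomorphic near $0$, with $\x_i\cdot\x_j=C_{ij}(u)$, whose entries are rational expressions in square roots of functions meromorphic in $\CC$.

Join a generic point $u(t_0)$ to $0$ by a simple arc avoiding the discrete set of branch points. On a simply connected neighborhood of this arc, the $\x_i$ and the continuations of the functions $\sn d_{ij}$ are meromorphic. Let $\mathcal M$ be the field of meromorphic functions on this neighborhood.

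Near $t_0$ we have $\q_i=g(t)\x_i(u(t))$ with $g(t)\in O(3,\CC)$. Define $\Omega$ by $g^{-1}\dot g\,\x=\Omega\times\x$, and put $y=(\dot u,\Omega)\in\CC^4$. Then \eqref{motion} becomes
\begin{equation}\label{frame}
\dot\vv_i+\Omega\times\vv_i+(\vv_i\cdot\vv_i)\x_i=\F_i,\qquad \vv_i=\dot u\,\x_i'+\Omega\times\x_i,
\end{equation}
where $\F_i$ is now formed with the $\x_j$. The quantities
\begin{equation}\label{integrals}
\sum m_i\vv_i\cdot\vv_i-2\sigma U\quad{\rm and}\quad {\bf L}\cdot{\bf L},\qquad{\rm where}\ \ {\bf L}=\sum m_i\x_i\times\vv_i,
\end{equation}
are constant. As $\vv_i\cdot\x_j+\vv_j\cdot\x_i=\dot uC_{ij}'$, the linear map $y\mapsto(\vv_i)$ is injective for generic $u$. So four of the scalar equations \eqref{frame} can be solved in the form $\dot y=Z(u,y)$, with $Z\in\mathcal M[y]^4$. This defines a vector field in the variables $(u,y)$, and dots over letters will denote derivatives along it.

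\begin{lemma}\label{variety}
For some $\delta>0$, the vector field is holomorphic on $D=\{0<|u|<\delta\}\times\CC^4$, and there is a closed set $V\subset D$ such that

(i) $V$ is invariant under the local complex flow;

(ii) $V$ contains points with $u$ arbitrarily small;

(iii) on $V$ all the equations \eqref{frame} hold, and the quantities \eqref{integrals} have the same values as on the given solution.
\end{lemma}

\begin{proof}
The polynomials of $\mathcal M[y]$ that vanish along the given solution form an ideal, which is stable under differentiation along the vector field. It is proper because $u(t)$ is not constant. Choose generators $P_1,\dots,P_k$, including the relations listed in (iii), and write $\dot P_a=\sum_bc_{ab}P_b$ with $c_{ab}\in\mathcal M[y]$. Take $\delta$ so small that the coefficients of $Z$, $P_a$, and $c_{ab}$ are holomorphic for $0<|u|<\delta$, and let $V$ be the common zero set of the $P_a$ in $D$. Then (i) and (iii) hold.

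By the Nullstellensatz, the $P_a$ have a common zero algebraic over $\mathcal M$. By Puiseux's theorem, it can be represented by convergent Puiseux series at $u=0$, which gives (ii).
\end{proof}

The velocities on $V$ are complex, so the energy integral does not bound them. The next lemma makes up for this.

\begin{lemma}\label{hurwitz}
Put $s=u^2$. Let $Y$ be a vector-valued holomorphic function on $D$ such that, for some constant $K$ and all points of $V$ with $u$ small,
$$
|\dot Y|\le K|Y|^2,\qquad|\dot s|\le K|Y|,\qquad|y|\le K|u|^{-2}|Y|,\qquad|u|^{-1/2}\le K|Y|.
$$
Then $\dot s=o(|Y|)$ and $\ddot s=o(|Y|^2)$ on $V$ as $u\to0$.
\end{lemma}

\begin{proof}
Decrease $\delta$ so that the inequalities hold on all of $V$, and let $\varepsilon=\min\{1/(2K),\delta^2/(4K)\}$. Consider the solution starting at a point of $V$ at which $|s|<\delta^2/4$ and $Y=Y_0$. Along any ray of the complex $t$ plane, as long as $|t|\le\varepsilon/|Y_0|$, the first inequality gives $|Y|\le2|Y_0|$, and the second gives $|s|\le3\delta^2/4$. The last two keep $u$ away from $0$ and $y$ bounded. So the solution stays in a compact subset of $V$, and is holomorphic in the whole disk $|t|<\varepsilon/|Y_0|$.

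Now take a sequence of initial points with $u\to0$. The functions $\tau\mapsto s(\tau/|Y_0|)$ are holomorphic, uniformly bounded, and without zeros in the disk $|\tau|<\varepsilon$, while their values at $\tau=0$ tend to $0$. By the theorems of Montel and Hurwitz they tend to $0$ locally uniformly, and so do their derivatives.
\end{proof}

In the next two sections, $O(\cdot)$ denotes a bound on absolute values that holds uniformly on $V$ for small $u$.

\section{The shape of homographic triangles}

We first show that the conclusion of Lagrange's classical theorem survives in curved space. The statement covers both notions of homographic solution.

\begin{proposition}\label{collision}
Let $n=3$, and consider a solution with $C_{ij}=C_{ij}(u(t))$, where $u(t)$ is analytic and nonconstant, and $C_{ij}(u)=1-\frac12b_{ij}^2u^2+O(u^4)$ are even entire functions. If the $b_{ij}$ are the sides of a nondegenerate Euclidean triangle, then they are equal.
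\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3\in\RR^2$ be the vertices of this triangle, with $\sum m_i\xi_i=0$. Put $\xi_{ij}=\xi_i-\xi_j$ and $I=\sum m_i|\xi_i|^2$. There is a real $2\times2$ matrix $A$ such that
$$
A\xi_i=\sum_{k\ne i}m_kb_{ik}^{-3}\xi_{ki},\qquad i=1,2,3,
$$
since both sides satisfy the same linear relation with coefficients $m_i$. Put $\epsilon_\pm=(1,\pm\ii)$ and $\tau_\pm=\epsilon_\pm\cdot A\epsilon_\pm$. The numbers $\tau_\pm$ are complex conjugates.

If they vanish, the symmetric part of $A$ is a scalar $a$. The skew part is zero because $\sum m_i\xi_i\wedge A\xi_i=0$. Then $\sum_km_k(b_{ik}^{-3}+a/M)\xi_{ki}=0$ for each $i$, so the $b_{ik}$ are equal. We therefore assume $\tau_\pm\ne0$ and seek a contradiction.

Put $z_i=\sum_jm_jC_{ij}\big/\big(\sum_{j,k}m_jm_kC_{jk}\big)^{1/2}=1-\frac12|\xi_i|^2u^2+O(u^4)$. The matrix $u^{-2}(C_{ij}-z_iz_j)$ is even and holomorphic near $0$, annihilates $(m_1,m_2,m_3)$, and equals $(\xi_i\cdot\xi_j)$ at $u=0$. By the Gram--Schmidt process, it is the Gram matrix of even holomorphic vectors $\hat\xi_i(u)=\xi_i+O(u^2)$ in $\CC^2$. We apply Section 5 to $\x_i=(u\hat\xi_i,z_i)$. These vectors are independent for small $u\ne0$, so $\det(C_{ij})\not\equiv0$, and the $\q_i$ are independent at generic times.

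Define $\omega\in\CC$ and $w\in\CC^2$ by $\Omega\times(\xi,z)=(\omega J\xi+zw,\,-w\cdot\xi)$, and put
$$
p=|\dot u|+|u\omega|,\qquad\nu=p+|w|,\qquad E=p\nu+|u|^2\nu^2+|u|^{-1}.
$$
Then
\begin{equation}\label{vel}
\vv_i=\big(w+\dot u\xi_i+u\omega J\xi_i+O(u^2\nu),\ -u\,w\cdot\xi_i+O(up)+O(u^3\nu)\big).
\end{equation}
Using $\sum m_i\xi_i=0$, we obtain ${\bf L}=(MJw+O(u^2\nu),O(u\nu))$ and
$$
\sum m_i\vv_i\cdot\vv_i=Mw\cdot w+I(\dot u^2+u^2\omega^2)+O(u^2\nu^2).
$$
As $U=O(u^{-1})$, the integrals \eqref{integrals} give
\begin{equation}\label{null}
w\cdot w=O(|u|^2\nu^2+1),\qquad \dot u^2+u^2\omega^2=O(|u|^2\nu^2+|u|^{-1}).
\end{equation}
In particular $w\cdot w$ and $\vv_i\cdot\vv_i$ are $O(E)$.

The equations of motion imply that
\begin{align*}
-\ddot C_{ij}={}&(\vv_i-\vv_j)\cdot(\vv_i-\vv_j)-(1-C_{ij})(\vv_i\cdot\vv_i+\vv_j\cdot\vv_j)\\
&+(\x_i-\x_j)\cdot(\F_i-\F_j).
\end{align*}
To evaluate the last term, we must specify the arc used in Section 5. The proposition will be applied only when the physical configurations shrink to a point, without meeting a singularity, as $u$ moves along the segment from $u(t_0)$ to $0$. We include this in the hypotheses, and choose the arc close to that segment. Then $f_{ij}=\eta(ub_{ij})^{-3}(1+O(u^2))$, with the same constant $\eta\ne0$ for all pairs. By \eqref{vel},
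\begin{equation}\label{cij}
-\ddot C_{ij}=b_{ij}^2(\dot u^2+u^2\omega^2)+u^2(w\cdot\xi_{ij})^2+\eta u^{-1}\xi_{ij}\cdot A\xi_{ij}+O(u^2E).
\end{equation}
On the other hand, $C_{ij}$ is a holomorphic function of $s=u^2$, so
$$
-\ddot C_{ij}=\big(\tfrac12b_{ij}^2+O(u^2)\big)\ddot s+O(u^2p^2).
$$
Comparing these formulas and using \eqref{null}, we first get
\begin{equation}\label{sdd}
\ddot s=O(|u|^2\nu^2+|u|^{-1}),
\end{equation}
and then $-\ddot C_{ij}=\frac12b_{ij}^2\ddot s+O(u^2E)$. So by \eqref{cij} there is a scalar $\chi$ for which the quadratic form
$$
\xi\mapsto(w\cdot\xi)^2+\eta u^{-3}\xi\cdot A\xi-\chi\,\xi\cdot\xi
$$
is $O(E)$ at $\xi_{12},\xi_{23},\xi_{31}$. These three values determine the form. Evaluating it at the isotropic vectors $\epsilon_\pm$, and writing $w_\pm=w\cdot\epsilon_\pm$, we find
\begin{equation}\label{tidal}
w_\pm^2+\eta\tau_\pm u^{-3}=O(E).
\end{equation}

Since $w_+w_-=w\cdot w=O(E)$, the smaller of $|w_\pm|^2$ is $O(E)$. Hence \eqref{tidal} gives first $u^{-3}=O(E)$, and then $|w|^2=O(E)$. Thus $|u|^{-3}+\nu^2=O(E)$. For small $u$, the last two terms of $E$ are absorbed by the left-hand side, so $|u|^{-3}+\nu^2=O(p\nu)$. It follows that $\nu=O(p)$ and $|u|^{-3/2}=O(p)$. The second relation in \eqref{null} now reads $\dot u^2+u^2\omega^2=O(u^2p^2)$, so $p=O(\dot u)$.

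Consequently $Y=\dot s=2u\dot u$ satisfies $|u|\nu=O(Y)$, $|u|^{-1/2}=O(Y)$, and $y=O(u^{-2}Y)$. By \eqref{sdd}, $\dot Y=O(Y^2)$. Lemma \ref{hurwitz} gives $Y=o(|Y|)$, which is impossible in view of Lemma \ref{variety} (ii).
\end{proof}

We will use Proposition \ref{collision} in two cases: $C_{ij}=\cos(b_{ij}u)$ with $u=\sqrt\sigma\rho$, and $C_{ij}=1-a_{ij}u^2$ with $u^2=\lambda$. In both, the distances $d_{ij}$ decrease monotonically to $0$ along the segment from $u(t_0)$ to $0$, and the functions $\sn d_{ij}$ stay positive. So the condition on that segment, imposed in the proof, is satisfied.

\section{Mass equality and antipodal singularities}

We next continue a chordally homographic solution to the size at which its longest chords join antipodal points. The corresponding configuration is not real, but this does not matter.

\begin{proposition}\label{antipodal}
There is no chordally homographic solution of variable size in either of the following cases:

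(A) $n\ge3$, $a_{12}$ is larger than every other $a_{ij}$, and $a_{12}\ne a_{13}+a_{23}$;

(B) $n=3$, $a_{12}=a_{23}=a_{13}$, and the masses are not all equal.
\end{proposition}

\begin{proof}
Suppose such a solution exists. Let $\lambda_0=2/a_{12}$ and $\lambda=\lambda_0-u^2$. Write $i\sim j$ if $a_{ij}=a_{12}$. At $\lambda_0$ we have $C_{ij}=-1$ if $i\sim j$, and $-1<C_{ij}<1$ for the other pairs $i\ne j$.

The Gram determinant of the first three bodies at $\lambda_0$ is $-(C_{13}+C_{23})^2\ne0$ in case (A), and $-4$ in case (B). The Gram--Schmidt process, applied to constant combinations that are orthonormal at $\lambda_0$, thus provides independent vectors $\x_1,\x_2,\x_3$ with the required products, holomorphic in $\lambda$ near $\lambda_0$. We define the other $\x_k$ by their products with these three. The remaining relations $\x_k\cdot\x_l=C_{kl}$ are rational in $\lambda$ and hold along the solution, so they hold identically. Section 5 therefore applies.

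\smallskip
{\it Step 1: the limit equations.} Put $f=f_{12}$, which has exact order $u^{-3}$, and
$$
\G_i=\sum_{j\sim i}m_j(\x_j-C_{ij}\x_i),\qquad Y=(\dot\lambda,\Omega).
$$
Since $\F_i=f\G_i+O(1)$, equations \eqref{frame} give
\begin{equation}\label{lin}
\ddot\lambda\,\partial_\lambda\x_i+\dot\Omega\times\x_i-f\G_i=O(|Y|^2+1).
\end{equation}
At $\lambda_0$, the left-hand side is an injective linear function of $(\ddot\lambda,\dot\Omega,f)$. Indeed, if it vanishes for all $i$, then $\ddot\lambda a_{ij}+fg_{ij}=0$, where $g_{ij}=\G_i\cdot\x_j+\G_j\cdot\x_i$. In case (A), $g_{12}=0$ and $g_{13}=m_2(C_{13}+C_{23})\ne0$. In case (B), $g_{ij}=-4m_k$ for $\{i,j,k\}=\{1,2,3\}$. In both cases $(g_{ij})$ and $(a_{ij})$ are independent, so $\ddot\lambda=f=0$, and then $\dot\Omega=0$.

Hence $|\dot Y|+|f|=O(|Y|^2+1)$. It follows that $|u|^{-3/2}=O(|Y|)$ and $|\dot Y|+|f|=O(|Y|^2)$. By Lemma \ref{hurwitz}, $\dot\lambda=o(|Y|)$ and $\ddot\lambda=o(|Y|^2)$. Along a suitable sequence of points of $V$ with $u\to0$, we thus have
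$$
\Omega/|Y|\to\Omega_0\ne0,\qquad\dot\Omega/|Y|^2\to\Omega_1,\qquad f/|Y|^2\to\phi.
$$
From now on $\x_i$, $\G_i$, and $C_{ij}$ are taken at $\lambda_0$. Let
$$
\mathbb I\,\Omega=\sum m_i\x_i\times(\Omega\times\x_i)=M\Omega-\sum m_i(\x_i\cdot\Omega)\x_i
$$
be the inertia operator. Dividing \eqref{frame} and \eqref{integrals} by $|Y|^2$, and noting that $U=O(u^{-1})=o(|Y|^2)$, we obtain
\begin{gather}
\Omega_1\times\x_i+\Omega_0\times(\Omega_0\times\x_i)-\phi\G_i\in\CC\x_i,\label{limit}\\
\Omega_0\cdot\mu=0,\qquad\mu\cdot\mu=0,\qquad{\rm where}\ \ \mu=\mathbb I\,\Omega_0.\label{limit2}
\end{gather}
Taking the cross product of \eqref{limit} with $m_i\x_i$ and summing gives Euler's equation, $\mathbb I\,\Omega_1=\mu\times\Omega_0$.

\smallskip
{\it Step 2: the acceleration has rank one.} The operator $\mathbb I$ is invertible. Indeed, if $\mathbb I\,\Omega=0$, the numbers $c_i=\x_i\cdot\Omega$ satisfy $Mc_i=\sum_jm_jC_{ij}c_j$. Suppose they are not all zero. Since $|C_{ij}|\le1$, an index $i$ with $|c_i|$ maximal satisfies $C_{ij}c_j=c_i$ for all $j$. Then every $|c_j|$ is maximal, and $c_j=-c_k$ for all $j\ne k$, which is impossible for $n\ge3$.

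So $\mu\ne0$. By \eqref{limit2}, $\mu\times(\mu\times\Omega_0)=0$, hence $\mu\times\Omega_0=\gamma\mu$ for some $\gamma\in\CC$. Another cross product with $\Omega_0$ gives $\gamma^2=-\Omega_0\cdot\Omega_0$, and Euler's equation gives $\Omega_1=\gamma\Omega_0$.

Let $S$ be the skew matrix of $\x\mapsto\Omega_0\times\x$, and let $Q=S^2+\gamma S$. As $S^3=\gamma^2S$, we have $Q^TQ=QQ^T=0$. The images of $Q$ and $Q^T$ are therefore isotropic subspaces of $\CC^3$, and have dimension at most one. Also $Q\ne0$, because its symmetric part $S^2$ is not zero. Hence $Q\x=(\bb\cdot\x)\ba$ for two nonzero isotropic vectors $\ba,\bb$. Since $\G_i\cdot\x_i=0$, relation \eqref{limit} becomes
\begin{equation}\label{rankone}
(\bb\cdot\x_i)\,[\ba-(\ba\cdot\x_i)\x_i]=\phi\,\G_i.
\end{equation}
The vector in brackets is not zero, since $\x_i$ is not isotropic, and its product with itself is $-(\ba\cdot\x_i)^2$. As the $\x_i$ span $\CC^3$ and $\bb\ne0$, we must have $\phi\ne0$.

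\smallskip
{\it Step 3: case (A).} Here $\G_3=0$, so $\bb\cdot\x_3=0$. The vectors $\G_1=m_2(\x_1+\x_2)$ and $\G_2=m_1(\x_1+\x_2)$ are nonzero and isotropic. So \eqref{rankone} gives $\ba\cdot\x_1=\ba\cdot\x_2=0$, and then $\bb\cdot{\bf p}=0$ for ${\bf p}=m_1\x_1-m_2\x_2$. The product is degenerate on the plane $\bb^\perp$, so the Gram determinant of ${\bf p}$ and $\x_3$ vanishes:
$$
(m_1C_{13}-m_2C_{23})^2=(m_1+m_2)^2.
$$
This contradicts $|C_{13}|,|C_{23}|<1$.

\smallskip
{\it Step 4: case (B).} Let ${\bf p}=\sum m_j\x_j$. Then \eqref{rankone} has the form $(\bb\cdot\x_i)\ba-\phi\,{\bf p}=\nu_i\x_i$ with $\nu_i\in\CC$. The three vectors $\x_i$ cannot all lie in the span of $\ba$ and ${\bf p}$, so some $\nu_i$ vanishes, and ${\bf p}$ is a multiple of $\ba$. Then every $\nu_j\x_j$ is isotropic, so every $\nu_j$ vanishes. Therefore $\bb\cdot\x_i$ has a value $\beta$ independent of $i$. This means that $\bb=-\beta(\x_1+\x_2+\x_3)$, and $0=\bb\cdot\bb=-3\beta^2$. Hence $\bb=0$, a contradiction.
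\end{proof}

\section{Classification of polygonal solutions}

Until the proof of Theorem \ref{geodesic}, the solution is chordally homographic of variable size. We return to the real coordinates of Section 2.

\begin{lemma}\label{circle}
At each time the bodies lie on a circle. If $n=3$, they form an equilateral triangle and have equal masses.
\end{lemma}

\begin{proof}
If $n\ge4$, take any four bodies, say the first four. The Gram matrix of $\q_1,\q_2-\q_1,\q_3-\q_1,\q_4-\q_1$ with respect to $\sigma\odot$ has the form ${\rm diag}(1,0,0,0)+\lambda H$, with $H$ constant. Its determinant vanishes for all $\lambda$. The coefficient of $\lambda^3$ shows that the three differences have zero Gram determinant, so they are dependent. Thus, for every $n\ge3$, the bodies lie on a plane section of ${\bf M}^2$.

If this section is not a circle, then $\sigma=-1$ and, up to an isometry, it is a curve $(c,R\sinh\tau,R\cosh\tau)$ or a horocycle $(\tau,\tau^2/2,1+\tau^2/2)$. Its chords have length $2R\sinh(|\tau-\tau'|/2)$, respectively $|\tau-\tau'|$. If the two extreme bodies are labeled $1$ and $2$, then $a_{12}$ is the unique largest $a_{ij}$, and $\sqrt{a_{12}}\ge\sqrt{a_{13}}+\sqrt{a_{23}}$. Proposition \ref{antipodal} (A) excludes this.

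For $n=3$, the chords now form a nondegenerate Euclidean triangle. It is equilateral by Proposition \ref{collision}, and the masses are equal by Proposition \ref{antipodal} (B).
\end{proof}

\subsection{Equations for a moving circle}
Let $\e(t)\in{\bf M}^2$ be the center of the circle and $\varphi(t)$ its geodesic radius. Put $r=\sn\varphi$ and $z=\cs\varphi$, so $z^2+\sigma r^2=1$. We may assume $z>0$. The inscribed Euclidean polygon stays similar to itself. Hence, for a suitable orthonormal basis $\e_1(t),\e_2(t)$ of the tangent plane at $\e$, and constants $\theta_k$,
$$
\q_k=r(\cos\theta_k\,\e_1+\sin\theta_k\,\e_2)+z\e.
$$
We normalize $\lambda=\sigma r^2=1-z^2$ and $a_{jk}=1-\cos(\theta_j-\theta_k)$. For each value $a\in(0,2]$ taken by the $a_{jk}$, the corresponding $C_{jk}$ and $f_{jk}$ are
$$
C_a=1-a\lambda,\qquad f_a=r^{-3}a^{-3/2}(2-a+az^2)^{-3/2}.
$$
The functions $f_a$ are linearly independent over the field $\CC(z)$. Indeed, each $r^3f_a$ with $a<2$ has branch points in $z$ that no other has, and only one value, $a=2$, remains.

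Write $\dot\e=w_1\e_1+w_2\e_2$ and $\omega=\dot\e_1\odot\e_2$. Put $w=w_1+\ii w_2$, and define real $p_k,\tilde p_k$ by $p_k+\ii\tilde p_k=we^{-\ii\theta_k}$. The radial and transverse components of $\dot\q_k$ are $\dot\varphi+p_k$ and $r\omega+z\tilde p_k$, so
\begin{equation}\label{kinetic}
2T=\sum m_k\big[(\dot\varphi+p_k)^2+(r\omega+z\tilde p_k)^2\big].
\end{equation}
The radial direction at $\q_k$ turns, relative to parallel transport, at the rate $z\omega-\sigma r\tilde p_k$. So \eqref{motion} reads
\begin{align*}
\frac{d}{dt}(\dot\varphi+p_k)-(r\omega+z\tilde p_k)(z\omega-\sigma r\tilde p_k)&=-rz\sum_{j\ne k}m_jf_{jk}a_{jk},\\
\frac{d}{dt}(r\omega+z\tilde p_k)+(\dot\varphi+p_k)(z\omega-\sigma r\tilde p_k)&=r\sum_{j\ne k}m_jf_{jk}\sin(\theta_j-\theta_k).
\end{align*}
Separating the harmonics in $\theta_k$, we obtain
\begin{align}
A_0+\re\Big(A_1e^{-\ii\theta_k}-\frac\sigma2w^2e^{-2\ii\theta_k}\Big)&=-\sum_{j\ne k}m_jf_{jk}a_{jk},\label{radial}\\
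B_0+\im\Big(B_1e^{-\ii\theta_k}-\frac\sigma2w^2e^{-2\ii\theta_k}\Big)&=\sum_{j\ne k}m_jf_{jk}\sin(\theta_j-\theta_k),\label{transverse}
\end{align}
where
\begin{align*}
rzA_0&=\ddot\varphi-rz\omega^2+\tfrac12\sigma rz|w|^2,& rzA_1&=\dot w+\ii(z^2-\sigma r^2)\omega w,\\
r^2B_0&=\tfrac{d}{dt}(r^2\omega),& rB_1&=z\dot w-2\sigma r\dot\varphi w+\ii z\omega w.
\end{align*}
Eliminating $\dot w$ gives
\begin{equation}\label{coriolis}
B_1-z^2A_1=-2\sigma\bar\zeta w,\qquad{\rm where}\ \ \zeta=\dot\varphi+\ii rz\omega.
\end{equation}

The angular momentum is $\e\wedge(\Pi_1\e_1+\Pi_2\e_2)+\Lambda\,\e_1\wedge\e_2$, where $\Pi_l=\partial T/\partial w_l$ and $\Lambda=\partial T/\partial\omega$. With $\Pi=\Pi_1+\ii\Pi_2$,
\begin{equation}\label{momenta}
\begin{split}
\Pi&=\sum m_ke^{\ii\theta_k}\big[\dot\varphi+p_k+\ii z(r\omega+z\tilde p_k)\big],\\
\Lambda&=r\sum m_k(r\omega+z\tilde p_k).
\end{split}
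\end{equation}
Its conservation is expressed by
\begin{equation}\label{balance}
\dot\Pi+\ii\omega\Pi=\ii\sigma\Lambda w,\qquad\dot\Lambda=w_2\Pi_1-w_1\Pi_2.
\end{equation}
In particular, $\Gamma=\Pi_1^2+\Pi_2^2+\sigma\Lambda^2$ is constant.

\subsection{The center is fixed}

\begin{lemma}\label{three}
If $n=3$, then $w\equiv0$.
\end{lemma}

\begin{proof}
By Lemma \ref{circle} the masses are equal, and we may take $\theta_k=2\pi k/3$, so that $e^{-2\ii\theta_k}=e^{\ii\theta_k}$. The right-hand side of \eqref{radial} is independent of $k$, and that of \eqref{transverse} is zero. Hence $A_1=-B_1=\sigma\bar w^2/2$, and $c=r^2\omega$ is constant. By \eqref{coriolis}, $4\bar\zeta w=(1+z^2)\bar w^2$.

Moreover $\Lambda=Mc$ and $\Pi=M(1+z^2)w/2$. As $\Gamma$ is constant, so is $b=(1+z^2)|w|/4$. If $b\ne0$, then $|\zeta|=b$, and
$$
\frac{2T}{M}=\dot\varphi^2+r^2\omega^2+\frac{1+z^2}{2}|w|^2=b^2+\sigma c^2+\frac{8b^2}{1+z^2}.
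$$
So $U=T-h$ is a rational function of $z$. This is false, because $U$ has a branch point at $z=1$.
\end{proof}

\begin{lemma}\label{many}
If $n\ge4$, then $w\equiv0$.
\end{lemma}

\begin{proof}
{\it Step 1: the size determines the velocities.} The left-hand sides of \eqref{radial} and \eqref{transverse} form an injective real-linear function of $(A_0,B_0,A_1,B_1,w^2)\in\RR^2\times\CC^3$, with constant coefficients. To see this, choose real $c_1,\dots,c_4$, not all zero, with $\sum c_k=\sum c_ke^{-\ii\theta_k}=0$. Vandermonde's determinant shows that $\sum c_ke^{-2\ii\theta_k}\ne0$. So if the left-hand sides vanish, then $w^2=0$. The other unknowns then vanish too, since a nonzero trigonometric polynomial of degree one has at most two zeros.

Thus $w^2$, $A_1$, and $B_1$ are linear combinations of the $f_a$ with constant complex coefficients. By \eqref{coriolis},
\begin{equation}\label{explicit}
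w^2=\sum_ak_af_a=r^{-3}P(r^2),\qquad\bar\zeta w=r^{-3}P_1(r^2),
\end{equation}
where $P$ and $P_1$ are analytic on a real interval that contains $0$ and the values of $r^2$ taken by the solution. Suppose that $w\not\equiv0$, and let $l$ be the order of $P$ at $0$.

\smallskip
{\it Step 2: $h=\Gamma=0$.} Equations \eqref{explicit} and their conjugates express $w,\bar w,\zeta,\bar\zeta$ as algebraic functions of $r$. Continue them to small $r>0$ along a path close to the real axis, and call the results $w,w^*,\zeta,\zeta^*$. The integrals and equations \eqref{balance} persist, with $d/dt=z\dot\varphi\,d/dr$.

The function $P$ and its conjugate have the same order at $0$. So each of $w,w^*,\zeta,\zeta^*$ is $r^{l+1/2}$ times a meromorphic function of $r^2$. Since $z$ is even in $r$, the same holds for the components of
$$
X=(\dot\varphi,\,r\omega,\,w_1,\,w_2).
$$
By \eqref{kinetic} and \eqref{momenta}, $T$ and $\Gamma$ are odd meromorphic functions of $r$ near $0$. So is $U$. Hence the constants $h$ and $\Gamma$ vanish.

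\smallskip
{\it Step 3: $\Pi=\Lambda=0$.} For $\sigma=1$ this follows from $\Gamma=0$. Let $\sigma=-1$. For small $r>0$, \eqref{explicit} and its conjugate give $(w^*,\zeta^*)=\pm(\bar w,\bar\zeta)$, so $X$ is real or purely imaginary. The relations $\Gamma=0$ and \eqref{balance} are homogeneous in $X$, so in this step we may assume that $X$ is real. Then $|\Pi|=|\Lambda|$.

Suppose that these functions are not zero. As $\Pi$ is a convergent Puiseux series, $\dot\Pi/\Pi=O(\dot\varphi/r)$ as $r\to0$, and \eqref{balance} gives $r\omega=O(|\dot\varphi|+r|w|)$. By \eqref{momenta},
$$
\Pi=Mw+O(|\dot\varphi|+r|w|),\qquad\Lambda=O(|\dot\varphi|+r|w|).
$$
Hence $w=O(\dot\varphi)$. Now \eqref{balance} gives $|\dot\Lambda|\le|w||\Lambda|$, so $d\log|\Lambda|/dr$ is bounded, and $\Lambda$ has order zero at $r=0$. But by Step 2 its order belongs to $\frac12+\mathbb Z$, a contradiction.

\smallskip
{\it Step 4: conclusion.} We return to the given solution. The equations $\Pi=\Lambda=0$ say that the derivatives of the quadratic form \eqref{kinetic} with respect to $r\omega,w_1,w_2$ vanish. This form is positive definite in these three variables, and its coefficients are polynomials in $z$. So $w/\dot\varphi$ and $T/\dot\varphi^2$ are rational functions of $z$. As $T=U$, we get $w^2=R(z)U$ with $R$ rational and not zero. Now
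$$
U=\sum_aM_a\,\sigma C_a(1-C_a^2)f_a,
$$
where $M_a>0$ is the sum of $m_jm_k$ over the pairs with $a_{jk}=a$. By \eqref{explicit} and the independence of the $f_a$,
$$
\sigma M_aR(z)\,a\lambda(1-a\lambda)(2-a\lambda)=k_a\quad\text{for every }a.
$$
The cubics $\lambda(1-a\lambda)(2-a\lambda)$ are therefore proportional, so only one value of $a$ occurs. But four points of a Euclidean plane cannot be mutually equidistant.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{chordal}]
By Lemmas \ref{circle}, \ref{three}, and \ref{many}, the bodies lie on a circle with fixed center. This is the setting of \cite{Dia} and \cite{Tib1}; for completeness we finish the argument.

We have $w=A_1=B_1=0$. Multiplying \eqref{transverse} by $m_k$ and summing gives $B_0=0$. Let $a=1-\cos\theta$ be the smallest $a_{jk}$, where $0<\theta<\pi$. By the independence of the $f_a$ in \eqref{radial} and \eqref{transverse},
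$$
\sum_{j:\,a_{jk}=a}m_j\ \text{ is independent of }k,\qquad\sum_{j:\,a_{jk}=a}m_j\sin(\theta_j-\theta_k)=0.
$$
The first sum is positive for some $k$, hence for all $k$. The second then shows that every body has a neighbor at angle $\theta$ on each side, and that the two neighbors have the same mass. So the polygon is regular, and each mass equals half of the first sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geodesic}]
Consider a geodesically homographic solution of variable size. If every triple is degenerate, it is symmetric Eulerian by Proposition \ref{euler}. Otherwise $n=3$ by Lemma \ref{four}, and the $b_{ij}$ satisfy the strict triangle inequalities. By Proposition \ref{collision} the triangle is equilateral. The solution is then also chordally homographic, so it is Lagrangian by Theorem \ref{chordal}.
\end{proof}

\end{document}
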